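\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{ex}[remark]{Example}
\theoremstyle{plain}
\newtheorem{teo}[remark]{Theorem}
\newtheorem{prop}[remark]{Proposition}
\newtheorem{corol}[remark]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\W}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\vol}{{\rm vol}}

\title{Complete Einstein coupled $\SU(3)$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the coupled $\SU(3)$-structures whose associated metric is complete and Einstein. Apart from nearly K\"ahler structures there are exactly two of them up to scale, and their metrics are the K\"ahler--Einstein metrics of $\CP^3$ and of the flag manifold $\SU(3)/T^2$. No symmetry is assumed. Even locally, an Einstein coupled structure has positive scalar curvature. More generally, we describe the complete coupled structures with $J$-invariant Ricci tensor whose torsion form has a multiple eigenvalue, and we characterize the nearly K\"ahler and homogeneous twistor ${\rm AdS}_4$ vacua of type IIA supergravity by a condition on the Ricci form. As a consequence, we find all Einstein locally conformal calibrated $G_2$-structures that are warped products over a complete coupled 6-manifold.
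\end{abstract}

\maketitle

\section{Introduction}

An $\SU(3)$-structure on a six-dimensional manifold $N$ consists of an almost Hermitian structure $(h,J,\omega)$ and a normalized $(3,0)$-form $\Psi=\psi_++i\psi_-$. It is called {\em coupled} if $d\omega=c\,\psi_+$ for a non-zero constant $c$. Up to scale, coupled structures are the links of cones with a calibrated $G_2$-structure, and they induce locally conformal calibrated $G_2$-structures on $N\times\R$. The cone is torsion-free exactly when the link is {\em nearly K\"ahler}, and in that case $h$ is Einstein.

The Einstein condition is known to be restrictive for neighbouring classes of structures. An Einstein calibrated $G_2$-structure on a compact manifold is parallel \cite{Br,CI}, and an Einstein $\SU(3)$-structure with $d\omega=0$ and $d\psi_+=0$ is Calabi--Yau \cite{BV}. Fino and Raffero \cite{FR1} began the study of Einstein locally conformal calibrated $G_2$-structures, and built a homogeneous example from a coupled structure on the complex Heisenberg group whose metric is a Ricci soliton.

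This leads to the question of which coupled structures are themselves Einstein. Raffero \cite{Ra} excluded invariant examples on Einstein solvmanifolds, as well as examples other than the nearly K\"ahler one among the ${\rm Ad}(S^1)$-invariant metrics on $S^3\times S^3$. On the other hand, twistor spaces of anti-self-dual Einstein 4-manifolds carry coupled structures \cite{Xu,To}. Two of these induce the K\"ahler--Einstein metrics of $\CP^3$ and of the flag manifold $\F=\SU(3)/T^2$, and they were used in \cite{FR2} to construct Ricci-flat locally conformal calibrated $G_2$-structures.

In the present paper we answer the question for complete metrics, with no symmetry assumption: {\em a complete Einstein coupled structure is either nearly K\"ahler or one of these two examples} (Theorem \ref{main}). The nearly K\"ahler class is left as it is; it contains inhomogeneous members \cite{FH}.

Einstein coupled structures belong to the larger class of coupled structures with $J$-invariant Ricci tensor. This class also governs the supersymmetric ${\rm AdS}_4$ compactifications of type IIA supergravity found by L\"ust and Tsimpis \cite{LT}. The source-free solutions in \cite{To,KLT} are nearly K\"ahler manifolds and homogeneous structures on $\CP^3$ and $\F$. In \cite{KLT} it is asked whether there are solutions which cannot be deformed to nearly K\"ahler ones.

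In Section \ref{prel} we recall the Ricci tensor and the structure equations of a coupled structure. In Section \ref{rigid} we prove the rigidity statement on which everything else depends: on a complete manifold, a field of complex lines that is adapted to the torsion is parallel for the Chern connection. This gives the classification of complete coupled structures with $J$-invariant Ricci tensor whose torsion form has a multiple eigenvalue (Theorem \ref{multiple}). In Section \ref{einstein} we deduce the main theorem. We also show that a complete source-free vacuum is one of those listed above if and only if the exterior derivative of its Ricci form is proportional to $\psi_+$ (Theorem \ref{vacua} and Remark \ref{phys}). The last section contains the application to $G_2$-structures.

For nearly K\"ahler manifolds, the passage from a {\em parallel} field of complex lines to a twistor fibration is due to Belgun and Moroianu \cite{BM}; see also \cite{Na,MS}. The new step here is to prove parallelism. The method is a Bochner inequality along the leaves of a foliation, modelled on the Bernstein theorems of Calabi and Cheng--Yau for maximal spacelike submanifolds \cite{Ca,CY2}.

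Two related problems are not solved here. We do not remove the condition on the Ricci form from Theorem \ref{vacua}, so the question of \cite{KLT} is answered only under that condition. We also do not decide whether a calibrated $G_2$-structure can be locally Einstein without being parallel, a question raised in \cite{Br} and recalled in \cite{FR1}.

\section{Preliminaries on coupled $\SU(3)$-structures}\label{prel}

All manifolds are connected. A local coframe $(z^1,z^2,z^3)$ of $(1,0)$-forms is {\em adapted} to an $\SU(3)$-structure if
$$
\omega=\omega_1+\omega_2+\omega_3,\qquad \omega_j=\tfrac i2\,z^j\W\bar z^j,\qquad \Psi=-i\,z^1\W z^2\W z^3 .
$$
Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. We put $h_j=|z^j|^2$ and $\nu_j=\omega_k\W\omega_l$. Then $\psi_+\W\psi_-=\frac23\omega^3=4\,\vol$, and the wedge product of $\psi_\pm$ with any $(1,1)$-form is zero.

After a homothety, and a change of sign of $\Psi$ if necessary, a coupled structure satisfies
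$$
d\omega=3\psi_+ .
$$
{\em We always use this normalization.} Since $d\psi_+=0$, the form $d\Psi=-d\bar\Psi$ has type $(2,2)$. Differentiating $\omega\W\psi_-=0$, we obtain
\begin{equation}\label{dpsi}
d\psi_-=-2\omega^2+\sigma\W\omega
\end{equation}
for a unique real primitive $(1,1)$-form $\sigma$, the {\em torsion form}. The structure is nearly K\"ahler if and only if $\sigma=0$.

At any given point there is an adapted coframe in which $\sigma=\sum s_j\omega_j$. We call $s_1,s_2,s_3$ the eigenvalues of $\sigma$. They satisfy $\sum s_j=0$ and $\sum s_j^2=|\sigma|^2$. We set
$$
\sigma^\#=\tfrac12*(\sigma\W\sigma)=\sum s_ks_l\,\omega_j,\qquad n_j=1+\tfrac14s_j ,
$$
so that \eqref{dpsi} reads $d\psi_-=-4\sum n_j\nu_j$.

The derivative of \eqref{dpsi} gives $d\sigma\W\omega=0$. The derivatives of $\sigma\W\psi_\pm=0$ give $d\sigma\W\psi_+=0$ and $d\sigma\W\psi_-=|\sigma|^2\vol$. Hence
\begin{equation}\label{dsigma}
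d\sigma=\tfrac14|\sigma|^2\,\psi_++\gamma ,
\end{equation}
where $\gamma$ is a primitive form of type $(2,1)+(1,2)$.

The next formula is a special case of the results of \cite{BV}; see also \cite{FR2}. We derive it in our conventions.

\begin{prop}\label{ricci}
The $J$-invariant part of the Ricci tensor of a coupled structure is
\begin{equation}\label{ric}
\sum_j\Bigl(5+\tfrac12(s_ks_l-s_j)\Bigr)h_j .
\end{equation}
The Ricci tensor is $J$-invariant if and only if $\gamma=0$, and in that case $|\sigma|$ is constant.
\end{prop}

\begin{proof}
On the cone $(\R_+\times N,\,dr^2+r^2h)$ consider the closed $G_2$-structure
$$
\f=r^2dr\W\omega+r^3\psi_+,\qquad *\f=\tfrac12r^4\omega^2-r^3dr\W\psi_- .
$$
By \eqref{dpsi}, $d*\f=\tau\W\f$ with $\tau=r\sigma$. Bryant's formula \cite[Section 4.6]{Br} for the Ricci tensor of a closed $G_2$-structure is
$$
\Ric(g_\f)=\tfrac14|\tau|^2g_\f-\tfrac14\,{\sf j}\bigl(d\tau-\tfrac12*(\tau\W\tau)\bigr),
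$$
where ${\sf j}(\beta)(X,Y)=*(i_X\f\W i_Y\f\W\beta)$. At $r=1$ we have
$$
d\tau-\tfrac12*(\tau\W\tau)=dr\W(\sigma-\sigma^\#)+\tfrac14|\sigma|^2\psi_++\gamma ,
$$
and the definition of $\sf j$ gives ${\sf j}(dr\W\omega_j)=2(dr^2+h_j)$ and ${\sf j}(\psi_+)=4h$. The Ricci tensor of the cone is $\Ric(h)-5h$. Therefore $\Ric(h)$ is the sum of \eqref{ric} and $-\frac14{\sf j}(\gamma)$.

The form $\gamma$ lies in $\Lambda^3_{27}$, on which $\sf j$ is injective. By $\SU(3)$-equivariance, ${\sf j}(\gamma)$ lies in the only twelve-dimensional irreducible summand of the symmetric tensors, which consists of the $J$-anti-invariant tensors on $N$. This proves the first two assertions.

If $\gamma=0$, then \eqref{dsigma} gives $d|\sigma|^2\W\psi_+=0$, so $|\sigma|$ is constant.
\end{proof}

When the Ricci tensor is $J$-invariant, the corresponding $(1,1)$-form is the {\em Ricci form}
\begin{equation}\label{rho}
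\rho=5\omega+\tfrac12(\sigma^\#-\sigma).
\end{equation}

The {\em Chern connection} is the unique Hermitian connection whose torsion has no $(1,1)$-part \cite{Ga}. In an adapted coframe it is given by a skew-Hermitian matrix $\alpha$ of 1-forms, with $dz^j=-\sum_m\alpha^j_m\W z^m+T^j$. Since
$$
d\omega={\rm Re}\Bigl(i\sum T^j\W\bar z^j\Bigr)
$$
has no $(2,1)$-part, each $T^j$ has type $(0,2)$. Since $d\Psi$ has no $(3,1)$-part, $\tr\alpha=0$. The forms $T^j$ are then determined by \eqref{dpsi}. If the coframe diagonalizes $\sigma$, we get
\begin{equation}\label{chern}
dz^j=-\sum_m\alpha^j_m\W z^m+n_j\,\bar z^k\W\bar z^l .
\end{equation}

We will use the following case of the maximum principle of Cheng and Yau \cite{CY1}. Here $\Delta={\rm div}\,{\rm grad}$.

\begin{prop}\label{CY}
On a complete Riemannian manifold with Ricci curvature bounded from below, a smooth function $f\geq0$ satisfying $\Delta f\geq Cf^2$ for a constant $C>0$ vanishes identically.
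\end{prop}

Two families of examples will appear in the classification.

\begin{ex}\label{extw}
Let $X$ be an oriented Einstein 4-manifold with $W^+=0$. Its twistor space is the bundle of orthogonal complex structures on $TX$ that induce the orientation. Give it the metric of $X$ on the horizontal spaces, a round metric of fixed radius on the fibres, and the non-integrable almost complex structure of Eells and Salamon \cite{ES}. Up to scale, this defines a coupled structure with $J$-invariant Ricci tensor \cite{Xu,To}. The only exception is one value of the radius when $X$ has negative scalar curvature, for which $d\omega=0$. We call these structures {\em twistorial}. Reversing $J$ on the fibres gives an integrable complex structure \cite{AHS}.

If $X$ is complete with positive scalar curvature, then it is the round $S^4$ or the Fubini--Study $\CP^2$ with its reversed orientation, by the theorem of Hitchin and Friedrich--Kurke \cite[Theorem 13.30]{Be}. The twistorial structures are then invariant structures on $\CP^3={\rm Sp}(2)/({\rm Sp}(1)\times{\rm U}(1))$ or on $\F=\SU(3)/T^2$.
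\end{ex}

\begin{ex}\label{exhk}
Let $X$ be a hyperk\"ahler 4-manifold with K\"ahler form $\omega_1+\omega_2$ and holomorphic volume form $z^1\W z^2$. Let $\xi$ be a complex 1-form on $X$ with $d\xi=3\,\bar z^1\W\bar z^2$. On $X\times\C$ put $z^3=dw+\xi$, where $w$ is the coordinate on $\C$. The coframe $(z^1,z^2,z^3)$ is adapted to a coupled structure with $(n_1,n_2,n_3)=(0,0,3)$ and
$$
\Ric(h)=-9(h_1+h_2)+9h_3 .
$$
For $X=\C^2$ this is, up to scale, the Ricci soliton on the complex Heisenberg group used in \cite{FR1}.
\end{ex}

\section{Torsion forms with a multiple eigenvalue}\label{rigid}

Let $V\subset TN$ be a $J$-invariant distribution of real rank two, let $H=V^\perp$, and write $\omega=\omega_H+\omega_V$ accordingly. In the next statement the case $s=0$ is allowed.

\begin{prop}\label{key}
Let $N$ be a complete coupled 6-manifold. Suppose that
$$
\sigma=s\,(\omega_H-2\omega_V)
$$
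for a constant $s$, and that $d\omega_V$ is pointwise proportional to $\psi_+$. Then $V$ is parallel for the Chern connection. Moreover, with $\lambda=1+\frac s4$ and $\mu=1-\frac s2$, the following hold.
\begin{enumerate}
\item If $\lambda\neq0$, the structure is twistorial over a complete 4-manifold whose scalar curvature has the sign of $\lambda\mu$, and $V$ is the vertical distribution.
\item If $\lambda=0$, the structure is locally given by Example \ref{exhk}.
\end{enumerate}
\end{prop}

\begin{proof}
We use adapted coframes $(z^1,z^2,\zeta)$ with $V=\{z^1=z^2=0\}$. The indices $a,b,c,e$ run over $1,2$ and are summed when repeated, and $\epsilon^{ab}$ is skew-symmetric with $\epsilon^{12}=1$. In these coframes \eqref{chern} holds with $(n_1,n_2,n_3)=(\lambda,\lambda,\mu)$.

\smallskip
{\em Step 1: the structure equations.}
Put $\beta^a=\alpha^a_3$. By \eqref{chern},
$$
d\omega_V=\mu\,\psi_++{\rm Re}\bigl(i\,\bar\beta^a\W z^a\W\bar\zeta\bigr).
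$$
The last term has type $(2,1)+(1,2)$, so it vanishes by hypothesis. The form $\bar\beta^a\W z^a\W\bar\zeta$ is a combination of the monomials
$$
z^1\W z^2\W\bar\zeta,\qquad \bar z^b\W z^a\W\bar\zeta,\qquad \zeta\W z^a\W\bar\zeta .
$$
These and their conjugates are linearly independent, hence $\bar\beta^a\W z^a\W\bar\zeta=0$. It follows that
$$
\bar\beta^a=-\bar q^{ab}z^b+\eta_a\,\bar\zeta
$$
for a symmetric complex matrix $q=(q^{ab})$ and functions $\eta_a$. Set $\eta=\eta_az^a$. The distribution $V$ is parallel if and only if $q=0$ and $\eta=0$.

Let $D$ be the exterior covariant derivative of the Hermitian connections $(\alpha^a_b)$ on $H$ and $\alpha^3_3$ on $V$. Denote their curvatures by $R=(R^a_b)$ and $\Phi=-\tr R$. Equation \eqref{chern} becomes
\begin{equation}\label{str}
\begin{aligned}
Dz^a&=\lambda\,\epsilon^{ab}\,\bar z^b\W\bar\zeta+q^{ab}\,\bar z^b\W\zeta,\\
D\zeta&=\mu\,\bar z^1\W\bar z^2+\bar\zeta\W\eta .
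\end{aligned}
\end{equation}
Regarding $H$ and $V$ as complex bundles, $q$ is a section of $S^2H\otimes V^*$ and $(\eta_a)$ is a section of $H^*\otimes V^2$. In particular
\begin{equation}\label{curv}
D^2q=Rq+qR^t-\Phi q,\qquad D^2\eta_a=2\Phi\,\eta_a-\eta_bR^b_a .
\end{equation}

\smallskip
{\em Step 2: $q=0$.}
By \eqref{str}, $V$ is integrable. Applying $D$ to the first equation, we find
\begin{equation}\label{bianchi}
\begin{aligned}
R^a_c\W z^c={}&\lambda\,\epsilon^{ab}\bigl(D\bar z^b\W\bar\zeta-\bar z^b\W D\bar\zeta\bigr)+Dq^{ab}\W\bar z^b\W\zeta\\
&+q^{ab}\bigl(D\bar z^b\W\zeta-\bar z^b\W D\zeta\bigr).
\end{aligned}
\end{equation}
Substitute \eqref{str} and compare the terms that contain $\zeta\W\bar\zeta$. The coefficient of $\bar z^b\W\zeta\W\bar\zeta$ shows that $Dq$ has no $\bar\zeta$-component. The coefficient of $z^c\W\zeta\W\bar\zeta$ determines the $\zeta\W\bar\zeta$-component of $R$. Thus, on each leaf $L$ of $V$,
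\begin{equation}\label{leaf}
Dq=q'\zeta,\qquad R=-(\lambda^2I+q\bar q)\,\zeta\W\bar\zeta,\qquad \Phi=(2\lambda^2+|q|^2)\,\zeta\W\bar\zeta ,
\end{equation}
for some matrix $q'$, where $|q|^2=\tr(q\bar q)$.

On $L$ we have $D\zeta=0$, so $D$ is the Levi-Civita connection of $L$, and $\Phi=\frac12K\,\zeta\W\bar\zeta$ with $K$ the Gaussian curvature. Therefore
\begin{equation}\label{gauss}
K=4\lambda^2+2|q|^2\geq0 .
\end{equation}
The first equation in \eqref{leaf} gives $\partial|q|^2=\langle Dq,q\rangle$ on the Riemann surface $L$. For any function $f$ on $L$ we have $d\partial f=-\frac14(\Delta_Lf)\,\zeta\W\bar\zeta$. Using \eqref{curv} and \eqref{leaf}, we obtain
$$
\tfrac14\Delta_L|q|^2=|q'|^2+4\lambda^2|q|^2+2\,\tr\bigl((q\bar q)^2\bigr)+|q|^4\ \geq\ |q|^4 ,
$$
because $q\bar q$ is Hermitian. A leaf of a foliation of a complete manifold is complete in the induced metric. By \eqref{gauss} and Proposition \ref{CY}, $q$ vanishes on every leaf, and so on $N$.

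\smallskip
{\em Step 3: the case $\lambda\neq0$.}
Now that $q=0$, the terms of \eqref{bianchi} containing neither $z^1$ nor $z^2$ give $\lambda\,\epsilon^{ab}\bar z^b\W\zeta\W\bar\eta=0$. Hence $\eta=0$ and $V$ is parallel.

By \eqref{gauss}, each leaf is a complete oriented surface of constant positive curvature, that is, a round sphere. By Reeb stability the leaves are the fibres of a smooth bundle $N\to X$ over a 4-manifold. The first equation of \eqref{str} now reads
$$
dz^a=-\alpha^a_b\W z^b-\lambda\,\bar\zeta\W\epsilon^{ab}\bar z^b .
$$
This is a torsion-free structure equation with connection form in $\mathfrak{so}(4)=\mathfrak u(2)\oplus\mathfrak m$, where $\mathfrak m$ consists of the maps $z^a\mapsto t\,\epsilon^{ab}\bar z^b$ with $t\in\C$. Consequently $h_1+h_2$ descends to a metric on $X$, which is complete, and this connection form is the pullback of its Levi-Civita connection.

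The $\mathfrak m$-component of the connection form is a non-zero constant multiple of $\bar\zeta$. So the map $p\mapsto J|_{H_p}$ from $N$ to the twistor space of $X$ sends $H$ to the horizontal distribution and is a local homothety, with a fixed factor, on each fibre. The fibres being spheres, this map is a diffeomorphism.

Applying $D$ to $D\zeta=\mu\,\bar z^1\W\bar z^2$ gives $\Phi\W\zeta=-\lambda\mu\,z^a\W\bar z^a\W\zeta$. Hence
$$
i\,\tr R=2\lambda\mu\,\omega_H\qquad\text{on }H .
$$
Since the $\mathfrak m$-component of the connection form vanishes on $H$, the left-hand side is the image of $\omega_H$ under the curvature operator of $X$. As $p$ varies in a fibre, $\omega_H$ runs over a sphere centred at the origin of $\Lambda^2_+$. Therefore the curvature operator maps $\Lambda^2_+$ to itself as $2\lambda\mu$ times the identity. This means that $X$ is Einstein with $W^+=0$, and that its scalar curvature has the sign of $\lambda\mu$.

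Finally, $J$ is the tautological structure on $H$ and one of the two orthogonal complex structures on $V$. It is not integrable by \eqref{chern}, so it is the Eells--Salamon structure. The form $\Psi$ is determined by $d\omega=3\psi_+$. This proves (1).

\smallskip
{\em Step 4: the case $\lambda=0$.}
Here $\mu=3$ and $Dz^a=0$, so $R^a_c\W z^c=0$. Since $R$ is skew-Hermitian, it has the symmetries of a K\"ahler curvature tensor:
$$
R^b_a=R_{a\bar bc\bar e}\,z^c\W\bar z^e,\qquad R_{a\bar bc\bar e}=R_{c\bar ba\bar e}=R_{a\bar ec\bar b}.
$$
Applying $D$ to the second equation of \eqref{str} gives
$$
(\Phi-\bar\eta\W\eta)\W\zeta=-\bar\zeta\W D\eta_a\W z^a .
$$
The left-hand side does not involve $\bar\zeta$, so both sides vanish. Thus $\Phi=\bar\eta\W\eta$, whence $R_{a\bar bc\bar c}=\eta_a\bar\eta_b$, and
$$
D\eta_a=\eta_{ac}\,z^c+\eta_a'\,\bar\zeta
$$
for some functions $\eta_{ac}$ and $\eta_a'$.

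Let $f=\eta_a\bar\eta_a$ and $B=2\,{\rm Im}(\bar\eta_aD\eta_a)$. By the last equation, $B$ agrees with $d^cf=2\,{\rm Im}\,\partial f$ on $H$ and with $-d^cf$ on $V$. Hence
$$
*df=\tfrac12\,d^cf\W\omega^2=B\W(\nu_1+\nu_2-\nu_3).
$$
The forms $\nu_1+\nu_2=\omega_H\W\omega_V$ and $\nu_3=\frac12\omega_H^2$ are closed, because $d\omega_H$ and $d\omega_V$ are multiples of $\psi_+$. By \eqref{curv}, the coefficients of $z^1\W\bar z^1$ and $z^2\W\bar z^2$ in $\bar\eta_aD^2\eta_a$ add up to $-3f^2$, and the coefficient of $\zeta\W\bar\zeta$ is zero. Differentiating $*df$, we therefore get
$$
\tfrac14\Delta f=\sum_{a,c}|\eta_{ac}|^2+\sum_a|\eta_a'|^2+3f^2 .
$$
The hypotheses imply $\gamma=0$, so the Ricci tensor of $N$ has constant eigenvalues by Proposition \ref{ricci}. Proposition \ref{CY} now gives $\eta=0$. Hence $V$ is parallel and $\Phi=0$.

Locally we may then choose the coframe so that $\alpha^3_3=-\alpha^a_a=0$. The forms $\omega_H$ and $z^1\W z^2$ are closed and have kernel $V$, so they define a hyperk\"ahler structure on the local leaf space. Moreover $d\zeta=3\,\bar z^1\W\bar z^2$. If $\xi$ is a primitive of this form on the leaf space, then $\zeta=dw+\xi$ for a complex coordinate $w$ along the leaves. This proves (2).
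\end{proof}

\begin{teo}\label{multiple}
Let $N$ be a complete coupled 6-manifold with $J$-invariant Ricci tensor, whose torsion form has a multiple eigenvalue at every point. Then the structure is nearly K\"ahler, or twistorial over a complete anti-self-dual Einstein 4-manifold, or locally given by Example \ref{exhk}.
\end{teo}

\begin{proof}
By Proposition \ref{ricci}, $|\sigma|$ is constant and $d\sigma$ is a multiple of $\psi_+$. Assume $\sigma\neq0$. Its eigenvalues are $(s,s,-2s)$, where $s$ is continuous because $s_1s_2s_3=-2s^3$. Since $6s^2=|\sigma|^2$, the function $s$ is a non-zero constant.

The eigenspaces of $-2s$ form a smooth distribution $V$, and
$$
\omega_V=\frac{s\,\omega-\sigma}{3s}.
$$
So $d\omega_V$ is a multiple of $\psi_+$, and Proposition \ref{key} applies.
\end{proof}

\section{Einstein coupled structures and ${\rm AdS}_4$ vacua}\label{einstein}

We begin with the consequences of the Einstein condition that do not require completeness.

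\begin{prop}\label{local}
A coupled structure is Einstein if and only if one of the following holds:
\begin{enumerate}
\item $\sigma=0$, in which case $\Ric(h)=5h$;
\item $\sigma$ has eigenvalues $(-1,-1,2)$ at every point and $d\sigma=\frac32\psi_+$, in which case $\Ric(h)=\frac92h$.
\end{enumerate}
In particular, every Einstein coupled structure has positive scalar curvature.
\end{prop}

\begin{proof}
By Proposition \ref{ricci}, the metric is Einstein if and only if $\gamma=0$ and $s_ks_l-s_j$ does not depend on $j$. The second condition is
$$
(s_j-s_k)(s_l+1)=0\qquad\text{for all cyclic permutations }(j,k,l).
$$
Where $\sigma\neq0$, at least two of the three differences $s_j-s_k$ are non-zero. Then two eigenvalues equal $-1$ and the third equals $2$. Since $|\sigma|$ is constant, the same alternative occurs at every point. The converse and the values of the constants follow from \eqref{dsigma} and \eqref{ric}.
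\end{proof}

We can now prove the main result.

\begin{teo}\label{main}
Let $N$ be a 6-manifold with a coupled $\SU(3)$-structure whose associated metric is complete and Einstein. Then $N$ is compact, and exactly one of the following holds:
\begin{enumerate}
\item the structure is nearly K\"ahler;
\item $N$ is $\CP^3$ or $\SU(3)/T^2$, and the structure is the twistorial one that induces the homogeneous K\"ahler--Einstein metric.
\end{enumerate}
\end{teo}

\begin{proof}
Compactness follows from Proposition \ref{local} and Myers' theorem. Suppose that the structure is not nearly K\"ahler, and let $V$ be the eigendistribution of $\sigma$ for the eigenvalue $2$. Then $\omega_V=\frac13(\omega+\sigma)$, so
$$
d\omega_V=d\omega_H=\tfrac32\,\psi_+ .
$$
Proposition \ref{key} applies with $s=-1$, $\lambda=\frac34$ and $\mu=\frac32$. The structure is therefore twistorial over a complete anti-self-dual Einstein 4-manifold of positive scalar curvature. By the theorem recalled in Example \ref{extw}, it is an invariant structure on $\CP^3$ or $\F$.

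Reversing $J$ on $V$ gives an integrable complex structure whose fundamental form $\omega_H-\omega_V$ is closed. Hence $h$ is K\"ahler--Einstein. The constants $\lambda$ and $\mu$ fix the curvatures of the fibres and of the base, so there is only one such structure on each of the two manifolds.
\end{proof}

\begin{remark}
Once $\omega_H-\omega_V$ is known to be closed, the fact that $h$ is K\"ahler also follows from Sekigawa's theorem \cite{Se} that a compact almost K\"ahler Einstein manifold of non-negative scalar curvature is K\"ahler. Proposition \ref{key} does not use that theorem, and it also covers structures that are not Einstein.
\end{remark}

In the Einstein case the Ricci form is a constant multiple of $\omega$, so its exterior derivative is a multiple of $\psi_+$. This weaker property is enough for a classification, provided that the numbers $n_j$ are positive.

\begin{teo}\label{vacua}
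Let $N$ be a complete coupled 6-manifold with $J$-invariant Ricci tensor. Suppose that the $(1,1)$-form $\omega+\frac14\sigma$ is positive, as is the case if $|\sigma|^2<24$. Then the following are equivalent:
\begin{enumerate}
\item $d\rho$ is pointwise proportional to $\psi_+$;
\item the structure is nearly K\"ahler, or an ${\rm Sp}(2)$-invariant structure on $\CP^3$, or an $\SU(3)$-invariant structure on $\SU(3)/T^2$.
\end{enumerate}
When they hold, the structure can be deformed to a nearly K\"ahler one through coupled structures with $J$-invariant Ricci tensor.
\end{teo}

\begin{proof}
Since $\sum s_j=0$, we have $s_j^2\leq\frac23|\sigma|^2$. So $|\sigma|^2<24$ implies $n_j>0$.

On each of the two homogeneous spaces, the differentials of the invariant 2-forms span a line: there are two independent invariant 2-forms on $\CP^3$ and three on $\F$, while $b_2=1$ and $b_2=2$ respectively. This line contains $d\omega=3\psi_+$ and $d\rho$. In the nearly K\"ahler case $\rho=5\omega$. So (2) implies (1).

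Assume (1). By \eqref{rho}, the differentials of $\omega$, $\sigma$ and $\sigma^\#$ are all proportional to $\psi_+$, so the wedge product of any two of these forms is closed. Put $P=s_1s_2s_3$. From $s_j^3=\frac12|\sigma|^2s_j+P$ we get
$$
\sigma\W\sigma^\#=\sum_j s_j\bigl(|\sigma|^2-s_j^2\bigr)\nu_j=-\tfrac12|\sigma|^2\,\sigma\W\omega-\tfrac12P\,\omega^2 .
$$
As $|\sigma|$ is constant, it follows that $dP\W\omega^2=0$. Hence $P$ is constant, and so are the eigenvalues of $\sigma$.

If two eigenvalues coincide and $\sigma\neq0$, we argue as in Theorem \ref{multiple}. We have $\lambda,\mu>0$, so Proposition \ref{key} and Example \ref{extw} give an invariant structure on $\CP^3$ or $\F$.

Suppose that the eigenvalues are distinct. Since $s_ks_l=s_j^2-\frac12|\sigma|^2$, the eigenforms $\omega_j$ are linear combinations of $\omega,\sigma,\sigma^\#$ with constant coefficients. So $d\omega_j$ is proportional to $\psi_+$, and differentiating $\omega_j\W\psi_-=0$ gives $d\omega_j=n_j\psi_+$. Define a new complete $\SU(3)$-structure by
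\begin{equation}\label{rescale}
\omega'=\sum\omega_j',\qquad \omega_j'=n_kn_l\,\omega_j,\qquad \Psi'=n_1n_2n_3\,\Psi .
\end{equation}
Then $d\omega_j'=\psi_+'$ and $d\psi_-'=-2\omega'^2$, so the new structure is nearly K\"ahler. Apply Proposition \ref{key} to it, with $s=0$ and $\omega_V=\omega_3'$. It follows that it is the homogeneous nearly K\"ahler structure of $\CP^3$ or $\F$.

The $(1,1)$-forms $\omega_1'-\omega_2'$ and $\omega_2'-\omega_3'$ are closed and primitive, hence harmonic. Thus $b_2(N)\geq2$ and $N=\F$. Harmonic forms are invariant under connected groups of isometries, so these two forms are $\SU(3)$-invariant, and so is $\omega'$. Therefore each $\omega_j$ is invariant, and so is the original structure. This proves (2).

For the last assertion, multiply the forms $\omega_j$ by positive constants $t_j$, with equal constants for equal eigenvalues, and multiply $\Psi$ by $\sqrt{t_1t_2t_3}$. Up to scale the result is again coupled, and its torsion form is a constant combination of the eigenforms of $\sigma$. So its Ricci tensor is $J$-invariant. These structures connect the given one to \eqref{rescale}, which is nearly K\"ahler in all cases.
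\end{proof}

\begin{remark}\label{phys}
Consider the source-free supersymmetric ${\rm AdS}_4$ vacua of type IIA supergravity with $\SU(3)$-structure and constant dilaton and warp factor. By \cite{LT}, in the form given in \cite[(2.2), (2.6)]{To}, their internal spaces are the coupled manifolds with
$$
d\sigma=\bigl(\tfrac32-10m^2\bigr)\psi_+ ,
$$
where the real constant $m$ is proportional to the Romans mass. By \eqref{dsigma}, these are the coupled structures with $J$-invariant Ricci tensor and $|\sigma|^2\leq6$. Theorem \ref{vacua} therefore applies to all complete vacua of this kind. A complete vacuum that is not in its list must have a point where $\sigma$ has three distinct eigenvalues, and a point where $d\rho$ is not proportional to $\psi_+$.
\end{remark}

\section{Einstein locally conformal calibrated $G_2$-structures on warped products}

Let $N$ be a coupled 6-manifold and $f$ a positive function on an open interval $I$. The 3-form
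\begin{equation}\label{warp}
\f=f^2\,dt\W\omega+f^3\psi_+
\end{equation}
is a $G_2$-structure on $I\times N$ with metric $g_\f=dt^2+f^2h$. By \eqref{dpsi},
$$
d\f=3\tau_1\W\f,\qquad d*\f=4\tau_1\W*\f+\tau_2\W\f,
$$
where
$$
\tau_1=\frac{f'-1}{f}\,dt,\qquad \tau_2=f\sigma .
$$
Thus $\f$ is locally conformal calibrated, and it is locally conformal parallel if and only if $N$ is nearly K\"ahler.

\begin{corol}
Suppose that $N$ is complete. The $G_2$-structure \eqref{warp} is Einstein and not locally conformal parallel if and only if $N$ is one of the two manifolds in Theorem \ref{main}\,{\rm(2)} and, up to a translation and a reflection of $t$, the function $\frac{\sqrt{10}}{3}f$ is one of
$$
\frac{\sin at}{a},\qquad t,\qquad \frac{\sinh at}{a}\qquad(a>0).
$$
Whether or not $N$ is complete, an Einstein metric on $I\times N$ induced by \eqref{warp} is incomplete.
\end{corol}

\begin{proof}
By the formulae for warped products \cite[Chapter 9.J]{Be}, $\Ric(g_\f)=6\Lambda g_\f$ if and only if there is a constant $\kappa$ with
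$$
\Ric(h)=5\kappa h,\qquad f''=-\Lambda f,\qquad f'^2=\kappa-\Lambda f^2 .
$$
By Proposition \ref{local}, $\kappa=1$ if $N$ is nearly K\"ahler and $\kappa=\frac9{10}$ otherwise. Since $\kappa>0$, the function $f/\sqrt\kappa$ is one of the three in the statement, according to the sign of $\Lambda$. Each of them has a zero, so $I\neq\R$ and the metric is incomplete. The first assertion now follows from Theorem \ref{main}.
\end{proof}

In particular, the Ricci-flat cones found in \cite{FR2} are the only Ricci-flat structures of the form \eqref{warp} over a complete 6-manifold that are not locally conformal parallel.

\end{document}
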